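\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{c_{\rm low}}
\newcommand{\cu}{c_{\rm up}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{From pulled to pushed invasion in the chemotaxis system with logistic growth and a consumed attractant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study the speed at which a compactly supported population invades a uniformly distributed attractant that it consumes. Hassan, Shen and Zhang observed numerically that this speed has the KPP-Fisher value $2$ for moderate chemotactic sensitivity $\chi$ and exceeds it for large $\chi$, and left the proof of this phase transition open. We show that both phases exist, whatever the other parameters. Namely, i) the speed is exactly $2$ for small $|\chi|$, and ii) on the line, or for bounded radial solutions, it lies between multiples of $\chi^{1/4}$ and $\chi^{1/2}$ for large $\chi$. In the setting of ii), the speed is also $2$ for every $\chi<0$ if the attractant diffuses at most twice as fast as the cells. On the line, for equal diffusivities and fast consumption, the exact order is $\chi^{1/2}$. We do not prove that the two phases are separated by a single value of $\chi$.
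\end{abstract}
\begin{keyword} chemotaxis, consumption, spreading speed, pushed front, reaction-diffusion \\
{\it 2020 Mathematics Subject Classification}: 35K57, 35B40, 92C17
\end{keyword}
\end{frontmatter}

\section{Nonlinearly determined invasions in the chemotaxis-consumption system}

\subsection{Introduction}
This work deals with the system
\begin{equation}\label{orig}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\qquad \tau v_t=\Delta v-uv,\qquad x\in\R^n,
\end{equation}
where $a,b,\tau>0$ and $\chi\in\R$. Here $u$ is the density of cells and $v$ is the concentration of a chemical which they consume. For $\chi>0$ the cells climb the gradient that they themselves create. Experiments with bacteria show that this mechanism can considerably accelerate a range expansion \cite{Cr}. After measuring $u,t,x$ in the units $a/b$, $1/a$, $1/\sqrt a$ (so that speeds are measured in the unit $\sqrt a$), we obtain
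\begin{equation}\label{sys}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(1-u),\qquad v_t=d\Delta v-\gamma uv,
\end{equation}
with $d=1/\tau$ and $\gamma=1/(b\tau)$. The initial data will always be
$$
u(0,\cdot)=u_0\in C^1_c(\R^n),\quad u_0\ge0,\quad u_0\not\equiv0,\qquad v(0,\cdot)\equiv1 .
$$
Any other positive constant value of $v(0,\cdot)$ can be absorbed into $\chi$. As in \cite{HSZ2}, the lower and upper spreading speeds are
$$
\cl=\sup\Big\{c>0:\liminf_{t\to\infty}\inf_{|x|\le ct}u>0\Big\},\quad
\cu=\inf\Big\{c>0:\lim_{t\to\infty}\sup_{|x|\ge ct}u=0\Big\}.
$$
We call the invasion pulled (linearly determined) if $\cl=\cu=2$, and pushed if $\cl>2$.

Hassan, Shen and Zhang \cite{HSZ2} proved that $2\le\cl\le\cu<\infty$, and that the invasion is pulled when $\tau=1$ and $\chi$ is negative and close to $0$. Their simulations on the line indicate that it is pulled below some positive value of $\chi$ and pushed above it. They state this as an open problem in \cite[Remark 1.3(2)]{HSZ2}. Small positive $\chi$ is covered there only for the modified source $u(a-bu^\sigma)$, $\sigma<1$. To our knowledge, neither behaviour has been established for (\ref{orig}) with these data for any $\chi>0$.

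For related models with self-generated gradients, acceleration has been studied mostly at the level of travelling waves, rigorously in \cite{AHW,De,Ha} and by formal analysis in \cite{NCH}. When the signal is produced by the cells instead of being consumed, the picture is different: the known results say that attraction does not change the speed \cite{SSX,Sh}, while strong repulsion accelerates travelling waves \cite{AHS,GHT}. Our results are stated and discussed in the next two subsections.

\subsection{Bounded solutions and their leading edge}
We will use the following known facts, see \cite[Theorem 1.2, Remark 1.3]{HSZ1} and \cite[Theorems 1.1, 1.2, Remark 1.3(3), Section 2.1]{HSZ2}.

\begin{proposition}\label{known}
If $n\le2$ or if $|\chi|$ is small, the solution of (\ref{sys}) is global and bounded. Every global bounded solution has the following properties.

(i) $u>0$ and $0<v<1$ for $t>0$. The functions $\nabla u,\nabla v,D^2v$ are bounded for $t>0$. For $t\ge1$, the functions $u,v$, their time derivatives and their space derivatives up to the second order are bounded and uniformly H\"older continuous. All the bounds are uniform for small $|\chi|$.

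(ii) $2\le\cl\le\cu<\infty$, and $(u,v)\to(1,0)$ as $t\to\infty$, uniformly on $|x|\le ct$ for each $c<2$.
\end{proposition}

From now on the solution is assumed to be global and bounded. The letter $C$ stands for positive constants which may depend on the solution, and hence on $\chi$. The constants $C_0,C_1,\dots$ depend only on $d$ and $\gamma$.

The first equation of (\ref{sys}) can be read as a linear equation for $u$ with bounded coefficients. By \cite{Ar} and the semigroup property, its fundamental solution satisfies
\begin{equation}\label{aron}
C^{-1}s^{-n/2}e^{-Cs-C|x-y|^2/s}\le\Gamma(t+s,x;t,y)\le Cs^{-n/2}e^{Cs-|x-y|^2/(Cs)}
\end{equation}
for $t\ge0$, $s>0$. In particular,
\begin{equation}\label{gauss}
u(t,x)\le Ce^{Ct-|x|^2/(C(1+t))}.
\end{equation}
By Duhamel's formula and interior estimates, $1-v$ and the derivatives of $u,v$ also have Gaussian decay in $x$, locally uniformly in $t>0$. This justifies the integrations by parts below. Since $u$ and $\nabla u$ are bounded, we also have
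\begin{equation}\label{lip}
u(t,y)^{n+1}\le C\int_{B(y,1)}u(t,z)\,dz .
\end{equation}
The next statement says that a population which is small now was exponentially smaller in the past.

\begin{lem}\label{back}
There are $\eta,C>0$, uniform for small $|\chi|$, such that $u(T,x)\le\eta$ implies
$$
\int_{B(y,1)}u(t,z)\,dz\le Cu(T,x)\exp\Big(C\frac{|x-y|^2}{T-t}-\frac{T-t}2\Big),\quad 0\le t\le T-1,\ y\in\R^n .
$$
\end{lem}
The proof is given in the Appendix. We will need two corollaries. The first one is close in spirit to the Harnack inequalities of \cite{BHR,HSZ2}. For $\tau=1$, an estimate of this kind was obtained in \cite{HSZ2} by another method.

\begin{lem}\label{power}
There are $\alpha\in(0,1)$ and $C>0$, uniform for small $|\chi|$, such that $|\nabla v|+|\Delta v|\le Cu^\alpha$ for $t\ge1$.
\end{lem}
\begin{proof}
It is enough to consider a point $(T,x)$ with $T\ge1$ and $u(T,x)\le\eta$. By (\ref{lip}), Lemma \ref{back} and the boundedness of $u$, for each $\theta\in(0,1/(n+1)]$ we have
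$$
u(t,y)\le Cu(T,x)^\theta\exp\Big(C\theta\frac{|x-y|^2}{1+T-t}-\theta\frac{T-t}2\Big),\qquad 0\le t\le T-1,
$$
with $C$ independent of $\theta$. If $\theta$ is small, the upper bound in (\ref{aron}), applied from the time $T-1$, extends this estimate to $t\le T$ with a larger $C$. Now insert it into
\begin{equation}\label{duh}
0\le1-v(T,\cdot)\le\gamma\int_0^Te^{d(T-t)\Delta}u(t,\cdot)\,dt .
\end{equation}
For small $\theta$ the heat kernel absorbs the growing Gaussian factor, so that $1-v(T,\cdot)\le Cu(T,x)^\theta$ on $B(x,1)$. It remains to interpolate between this bound and the H\"older bound for $D^2v$. \qed
\end{proof}

We say that the solution is \emph{one-dimensional} if either $n=1$, or $n\ge2$ and $u_0$ is radial. Then $u,v$ depend on $t$ and $r$, where $r=x$ in the first case and $r=|x|$ in the second. Moreover, $\Delta=\partial_r^2+(n-1)r^{-1}\partial_r$. We set
$$
q=\chi v_r,\qquad N(t,r)=\int_r^\infty u(t,r')\,dr' .
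$$
Integration of the first equation of (\ref{sys}) gives, for $r\ge1$,
\begin{equation}\label{N}
N_t=\Delta N-qN_r+N-\int_r^\infty u^2\,dr'+\mathcal R,\qquad |\mathcal R|\le CN/r,
\end{equation}
where $\mathcal R=(n-1)\int_r^\infty\big((r')^{-2}-q/r'\big)u\,dr'$. Note also that $u^2\le2\|u_r\|_\infty N$.

\begin{lem}\label{empty}
Let the solution be one-dimensional and $c>\cl$. Then, possibly after replacing $x$ with $-x$ when $n=1$, there is a sequence of times $S\to\infty$ along which
$$
N(S,6cS)\le e^{-S/2},\qquad \int_{6cS}^\infty\big(\sqrt u+1-v\big)(S,r)\,dr\to0 .
$$
\end{lem}
\begin{proof}
There are times $T\to\infty$ and points $x_T$ with $|x_T|\le cT$ and $u(T,x_T)\to0$. By Proposition \ref{known}, $|x_T|\ge T$ for large $T$. If $n=1$, we can assume that $x_T>0$. Let $\xi(r)$ be a translate of a fixed smooth function which increases from $0$ to $1$ on $[|x_T|,|x_T|+1/2]$. Put $M(t)=\int_{\R^n}\xi u\,dx$, so that $M(0)=0$.

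The support of $\nabla\xi$ is covered by $O(T^{n-1})$ unit balls at whose centres $u(T,\cdot)=u(T,x_T)$. Thus Lemma \ref{back} gives $M'\le M+CT^{n-1}e^{-(T-t)/2}$ for $t\le T-1$. With $S=T/4$, it follows that
$$
N(t,5cS)\le M(t)\le CS^{n-1}e^{-S},\qquad 0\le t\le S .
$$
This proves the first assertion. The integral of $\sqrt u$ over $[6cS,LS]$ tends to $0$ for each fixed $L$ by the Cauchy-Schwarz inequality. The integral over $[LS,\infty)$ tends to $0$ for large $L$ by (\ref{gauss}).

Finally, use (\ref{duh}) at the time $S$ and write $u=\xi u+(1-\xi)u$. The contribution of $\xi u$ has $L^1$-norm at most $\gamma\int_0^SM\,dt\to0$. The contribution of $(1-\xi)u$ at a point $r\ge6cS$ is at most $CSe^{-(r-5cS)^2/(CS)}$. \qed
\end{proof}

\subsection{Pulled and pushed invasions: the KPP-Fisher equation with a non-local excess}
Our starting point is the idea by which Has\'ik, Kopfov\'a, N\'ab\v{e}lkov\'a, Trofymchuk and Trofimchuk \cite{BZ} detected pushed wavefronts in the Belousov-Zhabotinsky system. Their bromide ion obeys the same type of equation as our attractant. This equation is linear in $v$, so it defines a monotone operator $\mathfrak Lu=1-v$, and the system becomes a scalar non-local KPP-Fisher equation. In our case it reads
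$$
u_t=\Delta u+u+\big[\chi\nabla\cdot(u\nabla\mathfrak Lu)-u^2\big].
$$
The bracket is the excess of the nonlinearity over its linear part. In \cite{BZ}, the front is shown to be pulled when the excess, evaluated on the critical exponential, is non-positive. We use this exponential as a test function instead. For $0<d<4$, set
$$
\kappa(d)=\min_{0<y\le2}\Big[\Big(1-\frac d2\Big)y+\frac dy\Big]=
\begin{cases}\sqrt{2d(2-d)},&d\le4/3,\\ 2-d/2,&d\ge4/3.\end{cases}
$$

\begin{thm}\label{small}
Let $n\ge1$. If $d<4$ and $\gamma|\chi|\le\kappa(d)$, then $\cl=\cu=2$. For arbitrary $d,\gamma>0$, the same is true if $|\chi|\le\chi_0$, where $\chi_0=\chi_0(n,d,\gamma,u_0)>0$.
\end{thm}

\begin{thm}\label{neg}
If the solution is one-dimensional and $d\le2$, then $\cl=\cu=2$ for every $\chi\le0$.
\end{thm}
Both theorems are proved in Section \ref{S2}.

To obtain pushed fronts, the authors of \cite{BZ} suppose that the speed stays below a fixed value as a parameter grows. They then integrate the equation of the consumed species. For a travelling wave of (\ref{sys}) this gives $c=\gamma\int uv$, so a slow front leaves little room for the two components to overlap. We follow the same plan, with time averages in place of profiles, as is done for the bulk burning rate in \cite{CKOR}. However, (\ref{sys}) has no comparison principle, and no monotonicity of its solutions is known. We therefore need a new functional which forces the foremost cells to overlap with the attractant. It leads to our main result.

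\begin{thm}\label{main}
Let $d,\gamma>0$. Then $\cu\le C_0\sqrt\chi$ for all $\chi\ge1$. If the solution is one-dimensional and $\chi\ge(1+d)(4+\gamma^2)$, then
$$
\cl\ge\frac1{450}\Big(\frac{\gamma\chi}{1+d}\Big)^{1/4}=\frac1{450}\Big(\frac{\chi}{b(1+\tau)}\Big)^{1/4}.
$$
\end{thm}
The proof occupies Section \ref{S3}. We have made no attempt to optimise the constants. Together, these theorems give the phase transition.

\begin{cor}\label{phase}
Let $n=1$, or let $n=2$ and $u_0$ be radial. If $\tau\ge1/2$, there are numbers $0<\chi_-<\chi_+$, depending only on $b$ and $\tau$, such that the invasion is pulled for all $\chi\le\chi_-$ and pushed for all $\chi\ge\chi_+$. If $\tau<1/2$, it is pulled for all small $|\chi|$ and pushed for all large $\chi$.
\end{cor}

\begin{example}
The simulations in \cite{HSZ2} use $n=1$, $a=b=1$ and $\tau\in\{1/2,1,4\}$. In these three cases the speed equals $2$ whenever $\chi\le1/2$, $\chi\le\sqrt2$ and $\chi\le\sqrt{14}$, respectively. In each case $\cl\to\infty$ as $\chi\to+\infty$.
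\end{example}

Finally, the exponent in the upper estimate of Theorem \ref{main} cannot be lowered in general.

\begin{thm}\label{sharp}
Let $n=1$, $d=1$ and $\gamma>3$ (that is, $\tau=1$ and $b<1/3$). Then $C_1^{-1}\sqrt\chi\le\cl\le\cu\le C_0\sqrt\chi$ for all $\chi\ge1$.
\end{thm}
This follows from a pointwise gradient estimate established in Section \ref{S4}.

Let us point out what is not proved here. The conjecture of \cite{HSZ2} also says that the two phases meet at one critical value of $\chi$, and we do not exclude several switches inside $[\chi_-,\chi_+]$. We also leave open the acceleration of non-radial solutions for $n\ge2$, and the case of large negative $\chi$ when $\tau<1/2$ or the solution is not one-dimensional. Outside the range of Theorem \ref{sharp}, the exact order of the speed remains unknown.

\section{Linear determinacy: Proofs of Theorems \ref{small} and \ref{neg}}\label{S2}
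By Proposition \ref{known}, only the inequality $\cu\le2$ has to be verified. Throughout, $\nu$ is an arbitrary unit vector.

\medskip
\noindent(a) {\sf The case $d<4$, $\gamma|\chi|\le\kappa(d)$.}

\noindent Set $\phi=e^{x\cdot\nu-2t}$, $w=1-v$ and $\|z\|^2=\int_0^T\!\int_{\R^n}\phi z^2\,dx\,dt$. Since $\phi_t+\Delta\phi+\phi=0$,
\begin{equation}\label{exc}
\int\phi u\,dx\,\Big|_{t=0}^{t=T}=\int_0^T\!\!\int\phi\,(\chi uv_\nu-u^2)\,dx\,dt\le\|u\|\big(|\chi|\,\|w_\nu\|-\|u\|\big).
\end{equation}
Multiply the equation $w_t=d\Delta w+\gamma uv$ by $\phi w$ and integrate. As $w(0,\cdot)=0$ and $v\le1$, we get
$$
(1-d/2)\|w\|^2+d\|w_\nu\|^2\le\gamma\|u\|\,\|w\| .
$$
Next, $\|w\|^2=-2\iint\phi ww_\nu$, so that $y=\|w\|/\|w_\nu\|\in(0,2]$. Hence $\kappa(d)\|w_\nu\|\le\gamma\|u\|$, and the right-hand side of (\ref{exc}) is non-positive. Thus $\int\phi u\,dx$ is bounded uniformly in $t$ and $\nu$. By (\ref{lip}), $u^{n+1}\le Ce^{2t-|x|}$, and so $\cu\le2$.

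\medskip
\noindent(b) {\sf The case of arbitrary $d$ and small $|\chi|$.}

\noindent Lemma \ref{power} replaces the non-local excess with a local one:
\begin{equation}\label{loc}
u_t\le\Delta u+u-u^2+\epsilon u^\alpha(|\nabla u|+u),\qquad t\ge1,\quad\epsilon=C|\chi| .
\end{equation}
As in the scalar theory \cite{HR}, a small excess does not change the speed. Indeed, let $y(z)=(1+e^{\alpha z})^{-1}$ and $\Phi=Ay^{1/\alpha}$. Then $\Phi'=-(1-y)\Phi$ and
$$
-2\Phi'-\Phi''-\Phi+\Phi^2=y\Phi\big(\alpha-(1+\alpha)y+Ay^{1/\alpha-1}\big)\ge\frac\alpha2\,y\Phi
$$
if $A$ is large. We fix such an $A>\sup u$, independent of small $\chi$. If $4\epsilon A^\alpha\le\alpha$, then $\bar u=\Phi(x\cdot\nu-2t-z_0)$ satisfies the inequality opposite to (\ref{loc}). By (\ref{gauss}), $u\le\bar u$ at $t=1$ for some large $z_0$ independent of $\nu$.

Since $|\nabla\bar u|\le\bar u$, the difference $\delta=u-\bar u$ satisfies $\delta_t\le\Delta\delta+C|\nabla\delta|+C\delta$ wherever it is positive. The maximum principle gives $u\le\bar u$ for $t\ge1$. This proves Theorem \ref{small}.

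\medskip
\noindent(c) {\sf The one-dimensional case with $d\le2$, $\chi\le0$.}

\noindent Put $Z=e^{r-2t}N$ and $G=e^{-\chi v}$. By (\ref{N}) and $N_r<0$, for $r\ge1$,
$$
Z_t\le Z_{rr}-2Z_r-q(Z_r-Z)+CZ/r .
$$
Also $G_r=-qG$ and, because $\chi\le0$, $G_t\le-dGq_r+CG/r$. A direct computation now yields
$$
(GZ^2)_t\le\big(2GZZ_r-2GZ^2-dqGZ^2\big)_r-G\big[d(Z_r-qZ)^2+(2-d)Z_r^2\big]+\frac CrGZ^2 .
$$
The square bracket is non-negative. Integrate over $r\ge\ell\ge1$. The boundary term is bounded in time, because $N(t,\ell)\le C(1+t)$ by (\ref{gauss}). Hence $\int_\ell^\infty GZ^2dr=O(e^{Ct/\ell})$, with $C$ independent of $\ell$.

As $N$ decreases in $r$, for each $\epsilon>0$ we obtain $u^2\le CN=O(e^{(2+\epsilon)t-r})$ for large $r$. When $n=1$, the same argument applies to $u(t,-x)$. Theorem \ref{neg} follows. \hfill$\square$

\section{Proof of Theorem \ref{main}}\label{S3}

\noindent\underline{Step 1: the upper estimate}. Let $\chi\ge1$, $\lambda=\chi^{-1/2}$ and $\phi=e^{\lambda x\cdot\nu}$. With integrals over $\R^n$, we have
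\begin{align*}
\frac d{dt}\int\phi u&=\int\phi\big[(1+\lambda^2)u+\lambda\chi uv_\nu-u^2\big],\\
\frac d{dt}\int\phi uv&=\int\phi\big[(1+\lambda^2)uv+\lambda(2+\chi v)uv_\nu+(1+d)u\Delta v\\
&\hspace{45mm}+\chi u|\nabla v|^2-(1+\gamma)u^2v\big],\\
\frac d{dt}\int\phi\frac{|\nabla v|^2}2&=-\int\phi(\Delta v+\lambda v_\nu)(d\Delta v-\gamma uv)\\
&\le\int\phi\Big[-\frac d2(\Delta v)^2+C_2|\nabla v|^2+C_2u^2\Big].
\end{align*}
Set $E=\int\phi\,[u(1-\delta v)+\delta|\nabla v|^2/2]$, where $\delta\in(0,1/2]$ is chosen so that
$$
\delta\big(1+\gamma+C_2+(1+d)^2/(2d)\big)\le1 .
$$
Then the terms of $E'$ containing $u^2$ or $\Delta v$ have a non-positive sum. Therefore
$$
E'\le\int\phi\Big[u\big(2+2\sqrt\chi\,|\nabla v|-\delta\chi|\nabla v|^2\big)+\delta C_2|\nabla v|^2\Big]\le C_0E,
$$
because the factor multiplying $u$ does not exceed $2+1/\delta$. By (\ref{lip}), $u^{n+1}\le Ce^{C_0t-\lambda|x|}$, that is, $\cu\le C_0\sqrt\chi$.

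\medskip
\noindent\underline{Step 2: the lower estimate}. Fix any $c>\cl$, so that $c>2$. In what follows, $S$ is a sufficiently large member of the sequence from Lemma \ref{empty}, and space integrals are taken over $r>0$ with respect to $dr$. Define
$$
\beta=\frac1{1+d},\quad m_0=\frac1{128c},\quad\mu=\beta\gamma\chi m_0,\quad K=\max\{2,3\mu^{2/3}\},\quad k=\frac{\beta\chi}{2K}.
$$
The assumption $\beta\chi\ge4+\gamma^2$ and the inequality $m_0<1/256$ imply that $k\ge1$.

Let $\zeta(r)=\zeta_0(r/\ell)$, where $\zeta_0$ is smooth and increases from $0$ to $1$ on $[1,2]$. Put $\omega=\zeta'-(n-1)\zeta/r$. For a function $A$ and a field with radial component $F$, both decaying at infinity,
$$
\int\zeta\,\Delta A=\int\omega'A,\qquad\int\zeta\,\nabla\cdot F=-\int\omega F,\qquad\int\Big(|\omega'|+\frac{\omega^2}\zeta\Big)\le\frac C\ell .
$$
The large number $\ell$ will be fixed in (a), independently of $S$.

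\medskip
\noindent(a) {\sf A slow front consumes little and dissipates little.}

\noindent Since $k\ge1$, we have $(1-v^k)_t\ge d\Delta(1-v^k)+k\gamma uv^k$. Hence, for large $\ell$,
$$
k\gamma\int\zeta uv^k\le1+\frac d{dt}\int\zeta(1-v^k).
$$
As $1-v^k\le\min\{1,k(1-v)\}$, Lemma \ref{empty} gives
\begin{equation}\label{B1}
\gamma\int_1^S\!\!\int\zeta\,u\,kv^k\,dr\,dt\le S+6cS+o(1)\le7cS .
\end{equation}

Next we use the entropy density $\mathcal E=u\ln u-u+\chi p/(2\gamma)$, where $p=|\nabla v|^2/v$. It is well known in the existence theory for consumption models \cite{DLM,Wi}; entropy methods were applied to wave speeds in \cite{GHT}. We have
\begin{align*}
(u\ln u-u)_t&=\Delta(u\ln u-u)-\frac{|\nabla u|^2}u-\chi\nabla\cdot(u\ln u\,\nabla v)\\
&\hspace{35mm}+\chi\nabla u\cdot\nabla v+u(1-u)\ln u,\\
p_t&=d\Delta p-2dv|D^2\ln v|^2-2\gamma\nabla u\cdot\nabla v-\gamma up .
\end{align*}
The terms with $\nabla u\cdot\nabla v$ cancel in $\mathcal E_t$, and $u(1-u)\ln u\le0$. Moreover, $p\le2\|D^2v\|_\infty$ because $v>0$, and
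$$
\chi|\omega u\ln u\,v_r|\le\frac\chi2\zeta up+\frac\chi2\frac{\omega^2}\zeta u\ln^2u .
$$
Consequently, for large $\ell$,
$$
\frac d{dt}\int\zeta\mathcal E+\int\zeta\frac{u_r^2}u\le\frac C\ell\le1 .
$$
Since $-\mathcal E\le u-u\ln u\le\min\{1,2\sqrt u\}$, Lemma \ref{empty} yields
\begin{equation}\label{B2}
\int_1^S\!\!\int\zeta\frac{u_r^2}u\,dr\,dt\le S+6cS+O(1)\le7cS .
\end{equation}

\medskip
\noindent(b) {\sf The foremost cells are dilute, so they multiply.}

\noindent By Proposition \ref{known}(ii), for large $t$ there is a unique $X(t)$ with $N(t,X(t))=m_0$, and $X(t)\to\infty$. Choose $t_1\ge1$ such that, for $t\ge t_1$, we have $X(t)\ge2\ell$ and $|\mathcal R|\le N/4$ on $r\ge X(t)$. Put $\Lambda(t)=\max_{r\ge X(t)}u(t,r)$. Then
$$
\Lambda(t)\le\int_{X(t)}^\infty|u_r|\le\Big(m_0\int\zeta\frac{u_r^2}u\Big)^{1/2},
$$
and (\ref{B2}) gives $\int_{t_1}^S\Lambda\,dt\le S\sqrt{7/128}<0.24\,S$. Let $m(t)$ solve
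$$
m'=m\Big(\frac12-\frac m{2m_0}-\Lambda(t)\Big),\qquad m(t_1)=m_0 .
$$
Clearly $0<m\le m_0$. Integrating $m'/m$ over $[t_1,S]$, we find that
\begin{equation}\label{m}
m(S)\ge m_0e^{-S/4},\qquad\int_{t_1}^Sm\,dt\ge m_0\Big(S-t_1-2\int_{t_1}^S\Lambda\,dt\Big)\ge\frac{m_0S}2 .
\end{equation}
Consider the normalised mass $s(t,r)=N(t,r)/m(t)$. If $s\le1$, then $r\ge X(t)$ and $\int_r^\infty u^2\le\Lambda N$. Therefore (\ref{N}) implies
\begin{equation}\label{s}
s_t\ge\Delta s-qs_r+s/4\quad\text{wherever }s\le1,\qquad s_r=-u/m .
\end{equation}

\medskip
\noindent(c) {\sf The foremost cells stay where the attractant is almost intact.}

\noindent Let $h(s)=(1-s)_+^3\exp(-Ks^{2/3})$. Both factors are non-negative, non-increasing and convex. Hence
$$
-h'\ge\tfrac23Ks^{-1/3}h,\qquad h''\ge\big(\tfrac23Ks^{-1/3}\big)^2h,
$$
and so
\begin{equation}\label{h}
h''s_r^2+\frac s4|h'|\ge|s_r|\sqrt{s|h'|h''}\ge\Big(\frac{2K}3\Big)^{3/2}\frac um\,h\ge2\beta\gamma\chi\,uh .
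\end{equation}
In the last inequality we used $(2K/3)^{3/2}\ge2\mu$ and $m\le m_0$. Now set
$$
H=h(s(t,r)),\qquad f=e^{\beta\chi(1-v)} .
$$
By (\ref{s}), (\ref{h}) and the second equation of (\ref{sys}),
$$
H_t\le\Delta H-qH_r-2\beta\gamma\chi\,uH,\qquad f_t\le d\Delta f-d\beta^2q^2f+\beta\gamma\chi\,uf .
$$
The number $\beta$ was chosen so that $(1+d)f_r=-qf$. Thanks to this, the chemotactic drift becomes part of a divergence:
$$
f\Delta H+dH\Delta f-qfH_r=F_r+\frac{n-1}rF,
$$
where $F=fH_r+dHf_r=(fH)_r-(d-1)\beta qfH$. Consequently,
\begin{equation}\label{fH}
(fH)_t\le F_r+\frac{n-1}rF-d\beta^2q^2fH-\beta\gamma\chi\,ufH .
\end{equation}

We integrate (\ref{fH}) over $[t_1,S]\times[0,L]$ and let $L\to\infty$. Recall that $H=0$ for $r\le X(t)$ and that $0\le fH\le e^{\beta\chi}$. Furthermore, $F(t,L)\to0$ uniformly on $[t_1,S]$, since $H_r=O(uN^{-1/3})=O(N^{1/6})$ there. An integration by parts and Young's inequality bound the curvature term:
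$$
\int\Big(\frac{n-1}rF-d\beta^2q^2fH\Big)\le\int\Big(n-1+\frac{(n-1)^2(d-1)^2}{4d}\Big)\frac{fH}{r^2}\le\frac C{X(t)} .
$$
As $X(t)\to\infty$, we obtain
$$
\beta\gamma\chi\int_{t_1}^S\!\!\int ufH\,dr\,dt\le\int(1-fH)(S,r)\,dr+o(S).
$$
Here $1-fH\le1-H\le\min\{1,(3+K)s^{2/3}\}$. By (\ref{m}) and Lemma \ref{empty},
$$
s(S,r)\le m_0^{-1}e^{S/4}N(S,r)\le m_0^{-1}e^{-S/4},\qquad r\ge6cS .
$$
Together with (\ref{gauss}), this shows that $\int_{6cS}^\infty s^{2/3}(S,r)\,dr\to0$. Hence
\begin{equation}\label{B3}
\gamma\int_{t_1}^S\!\!\int u\,\beta\chi fH\,dr\,dt\le6cS+o(S)\le7cS .
\end{equation}

\medskip
\noindent(d) {\sf Conclusion.}

\noindent On the set $\{r:s(t,r)\le1/2\}$ we have $\zeta=1$ and $H\ge e^{-K}/8$, and the integral of $u$ over this set equals $m(t)/2$. Take any point of this set. If $\beta\chi(1-v)\ge K$, then $\beta\chi fH\ge\beta\chi/8\ge\beta\chi/(4K)$. Otherwise $k(1-v)\le1/2$, and Bernoulli's inequality gives $kv^k\ge k/2=\beta\chi/(4K)$. In both cases
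$$
\beta\chi fH+kv^k\ge\frac{\beta\chi}{4K}.
$$
Adding (\ref{B1}) and (\ref{B3}), and using (\ref{m}), we get
$$
14cS\ge\frac{\beta\gamma\chi}{8K}\int_{t_1}^Sm\,dt\ge\frac{\mu S}{16K}.
$$
Thus $\mu\le224\,cK$. For either value of $K$, this implies $\mu\le(672c)^3$. Therefore
$$
\beta\gamma\chi=128c\mu\le128\cdot672^3c^4<(450c)^4 .
$$
Letting $c\downarrow\cl$, we complete the proof. \hfill$\square$

\section{Pushed invasions with speed of order $\sqrt\chi$}\label{S4}
For $d=1$ and fast consumption, the overlap of $u$ and $v$ can be bounded pointwise. We use the method of invariant regions \cite{CCS}. The boundary of our region consists of rarefaction curves of the first order part of the system, and these curves are allowed to depend on $v$.

\begin{lem}\label{grad}
Let $n=d=1$ and $\gamma>3$. There is $\epsilon=\epsilon(\gamma)>0$ such that, with $\rho(v)=\epsilon v(1-v)$, for all $\chi\ge1$,
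$$
\gamma u\ge(4\rho(v))^{2/3}\sqrt{\chi/v}\;|v_x|,\qquad t>0,\ x\in\R .
$$
\end{lem}
\begin{proof}
Set $U=\gamma u$, $\sigma=\sqrt{\chi v}$, $g=2\sigma_x=\sqrt{\chi/v}\,v_x$ and $\mathcal D=\partial_t-\partial_x^2$. Then $v_x=vg/\sigma$, $\mathcal Dv=-Uv$, and
$$
\mathcal DU=-\sigma(Ug)_x-\frac{Ug^2}2+U-\frac{U^2}\gamma,\qquad
\mathcal Dg=-\sigma U_x-\frac{Ug}2+\frac{gg_x}\sigma-\frac{g^3}{4\sigma^2}.
$$
The functions $g^2=\chi v_x^2/v$ and $\sigma g_x=\chi v_{xx}-g^2/2$ are bounded. Define
$$
\Psi(g,v)=\sup_{\lambda>0}\Big(\lambda g-\frac{\lambda^2}3+\frac43\rho(v)\sqrt\lambda\Big).
$$
We will show that $U\ge\Psi(|g|,v)$. The lemma then follows by taking $\lambda=(4\rho)^{2/3}$.

For $0<v<1$ the supremum is attained at a unique $\lambda=\lambda(g,v)$, which depends smoothly on $(g,v)$. At this point
$$
g=\frac23\big(\lambda-\rho\lambda^{-1/2}\big),\quad
\Psi=\frac{\lambda^2}3+\frac23\rho\sqrt\lambda=\lambda(\lambda-g),\quad
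\Psi_g=\lambda,\quad\Psi_v=\frac43\rho'\sqrt\lambda .
$$
If $g\ge0$, then $\vartheta:=g/\lambda\in[0,2/3]$, $\lambda^2/3\le\Psi\le\lambda^2$ and $g^2\le4\Psi/3$.

The continuous function $U-\Psi(|g|,v)$ is non-negative at $t=0$ and tends to $0$ as $|x|\to\infty$. Suppose that it is negative somewhere in $[0,T]\times\R$. Then, for each $A>0$, its product with $e^{-At}$ attains a negative minimum on this strip at a point with $t>0$. After a reflection of $x$, we can assume that $g\ge0$ there. Since $\Psi$ increases in $g$, the same point minimises $e^{-At}P$, where $P=U-\Psi(g,v)$. So at this point
$$
P=-\delta<0,\qquad U_x=\lambda g_x+\Psi_vv_x,\qquad\mathcal DP\le-A\delta .
$$
On the other hand, the above equations give
$$
\mathcal DP=\delta\sigma g_x+U+\frac\vartheta2U\Psi-\frac{U^2}\gamma+v\Psi_v(U+\vartheta\Psi)+V,
$$
$$
V=\Psi_{gg}g_x^2+2\Psi_{gv}g_xv_x+\Psi_{vv}v_x^2-\frac{\lambda gg_x}\sigma+\frac{\lambda g^3}{4\sigma^2}.
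$$
Put $B=\frac23+\frac13\rho\lambda^{-3/2}$ and $z=g_x+\frac23\rho'\lambda^{-1/2}v_x$. The first three terms of $V$ add up to $z^2/B+\frac43\rho''\sqrt\lambda\,v_x^2$. Minimising in $z$ and using $g-B\lambda=-\rho\lambda^{-1/2}$, we find that
$$
V\ge\frac{g^2\sqrt\lambda}{\chi v}\Big(-\frac\rho4+\frac23v\rho'+\frac43v^2\rho''\Big)\ge-\frac{10}3\epsilon g^2\sqrt\lambda\ge-\frac{40}9\epsilon\sqrt\lambda\,\Psi .
$$
We also have
$$
\Big(\frac\vartheta2-\frac13\Big)\Psi=-\frac{\rho\Psi}{3\lambda^{3/2}}\ge-\frac\epsilon{12}\sqrt\lambda,\qquad
v\Psi_v(1+\vartheta)\ge-\frac{20}9\epsilon\sqrt\lambda .
$$
Substituting $U=\Psi-\delta$, we arrive at
$$
\mathcal DP\ge-C\delta+\Psi\Big[1+\Big(\frac13-\frac1\gamma\Big)\frac{\lambda^2}3-7\epsilon\sqrt\lambda\Big],
$$
with $C$ independent of $A$. As $\gamma>3$, the bracket is non-negative for all $\lambda>0$ when $\epsilon=\epsilon(\gamma)$ is small. Taking $A>C$, we get a contradiction. \qed
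\end{proof}

\begin{proof}[Theorem \ref{sharp}]
By Proposition \ref{known}, $v(t,0)\to0$ and $v_x(t,0)\to0$ as $t\to\infty$. Therefore Lemma \ref{grad} gives
$$
\frac d{dt}\int_0^\infty(1-v)\,dx=v_x(t,0)+\gamma\int_0^\infty uv\,dx\ge I\sqrt\chi-o(1),
$$
where $I=\int_0^1(4\rho(v))^{2/3}\sqrt v\,dv>0$ depends only on $\gamma$. The same holds for the reflected solution. For any $c>\cl$, Lemma \ref{empty} shows that $\int_0^\infty(1-v(S,x))\,dx\le6cS+o(1)$. Hence $\cl\ge I\sqrt\chi/6$. The upper estimate is contained in Theorem \ref{main}. \qed
\end{proof}

\section*{Appendix}
Here we prove Lemma \ref{back}. The comparison with a principal eigenfunction in (a) is a standard persistence argument, cf. \cite{HSZ2}. We use the parabolic Harnack inequality in the following form: for each $R\ge1$ there is $H_R\ge1$ such that
\begin{equation}\label{har}
u(t,x)\le H_R\,u(t+s,y),\qquad t\ge1,\quad1\le s\le R,\quad|x-y|\le R .
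\end{equation}

\noindent(a) {\sf Small populations grow.} Fix $R\ge1$ such that the principal Dirichlet eigenvalue of $-\Delta$ in $B(0,R)$ is $1/8$, and let $\varphi$ be the eigenfunction with $\varphi(0)=\max\varphi=1$. Choose $T_0>1$ with $e^{7(T_0-1)/8}>H_Re^{3T_0/4}$. We claim that there are $t_0\ge1$ and $\eta_0>0$ such that
\begin{equation}\label{grow}
u(t+T_0,x)\ge e^{3T_0/4}u(t,x)\quad\text{whenever }t\ge t_0,\ u(t,x)\le\eta_0 .
\end{equation}
Otherwise the inequality fails at some points $(t_j,x_j)$ with $t_j\to\infty$ and $u(t_j,x_j)\to0$. Shift these points to the origin. A subsequence of the shifted solutions $(u_j,v_j)$ converges locally, together with two space derivatives, to a bounded entire solution of (\ref{sys}). Its first component is non-negative and vanishes at the origin, so it is identically zero. Its second component is then a bounded entire solution of the heat equation, hence a constant.

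Thus the coefficients of the linear equation satisfied by $u_j$ converge locally uniformly to those of $z_t=\Delta z+z$. By (\ref{har}), $u_j(1,\cdot)/u_j(0,0)\ge\varphi/H_R$ in $B(0,R)$. Comparison with the solution of the Dirichlet problem in this ball yields
$$
\liminf_{j\to\infty}\frac{u_j(T_0,0)}{u_j(0,0)}\ge H_R^{-1}e^{7(T_0-1)/8}>e^{3T_0/4},
$$
a contradiction. The argument allows $\chi$ to vary with $j$, so the constants are uniform for small $|\chi|$.

\medskip
\noindent(b) {\sf Iteration backward in time.} Set $\eta=\eta_0/H_{T_0}$. If $t\ge t_0$ and $u(t+T_0,x)\le\eta$, then $u(t,x)\le\eta_0$ by (\ref{har}). Hence (\ref{grow}) gives
$$
u(t,x)\le e^{-3T_0/4}u(t+T_0,x)\le\eta .
$$
Let $u(T,x)\le\eta$. By induction, $u(T-jT_0,x)\le e^{-3jT_0/4}u(T,x)$ as long as $T-jT_0\ge t_0$. One more application of (\ref{har}) gives
\begin{equation}\label{past}
u(t,x)\le Ce^{-3(T-t)/4}u(T,x),\qquad1\le t\le T-1 .
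\end{equation}

\noindent(c) {\sf Passing to other points.} If $1\le T-t\le4$, the assertion of the lemma follows directly from the lower bound in (\ref{aron}). If $T-t>4$, take $s=1+\epsilon(T-t)$ with $\epsilon\in(0,1/2]$, so that $1\le t+s\le T-1$. By (\ref{aron}) and (\ref{past}),
\begin{align*}
\int_{B(y,1)}u(t,z)\,dz&\le Ce^{Cs+C|x-y|^2/s}u(t+s,x)\\
&\le Ce^{(C+1)s+C|x-y|^2/s-3(T-t)/4}u(T,x),
\end{align*}
with $C$ independent of $\epsilon$. It remains to choose $\epsilon$ so that $(C+1)\epsilon\le1/4$. \hfill$\square$

\end{document}
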